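\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Agg}{\textsc{Agg}}
\newcommand{\Algo}{\textsc{Pack-then-Peel}}

\title{How to aggregate incomplete ballots:\\
A dichotomy for constant-factor approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ballot compares some pairs of candidates and is silent about the others. To aggregate ballots is to find a full ranking that reverses as few of their comparisons as possible. Constant-factor approximations are known for full rankings, top-lists and bucket orders, whereas unrestricted ballots give the general feedback arc set problem. We find the exact boundary between these two situations, for every ballot format that is closed under deleting candidates. Let $J_k$ be the ballot with a single comparison and $k$ further candidates that are compared to nobody.
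\begin{itemize}
\item If the format excludes some $J_k$, aggregation has a $k^{O(1)}$-approximation. One combinatorial algorithm works for all such formats.
\item If the format contains every $J_k$, aggregation is equivalent to general feedback arc set, and no constant factor is achievable unless $\mathrm P=\mathrm{NP}$.
\item In particular, we obtain a constant-factor approximation for aggregating partial orders of bounded width, and for feedback arc set in digraphs of bounded independence number. In these digraphs, the minimum feedback arc set is at most a constant times the maximum number of arc-disjoint cycles.
\item The constant cannot be replaced by $1+\varepsilon$. Aggregation is APX-hard when every ballot consists of four chains, and so is feedback arc set with independence number three.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Context.}
Search engines, referees and biological experiments each produce an opinion on a set of alternatives, and one often has to merge these opinions into a ranking. We use the vocabulary of elections: the alternatives are \emph{candidates}, the opinions are \emph{ballots}, and the input is a \emph{profile}. Following Kemeny~\cite{Kem}, a ranking pays one unit for each comparison in a ballot that it reverses.

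\subsection{Rank aggregation.}
When ballots are full rankings, the problem is NP-hard~\cite{DKNS}, but its approximability is well understood. Ailon, Charikar and Newman~\cite{ACN} gave constant-factor algorithms based on pivoting. These apply to weighted feedback arc set whenever the weights satisfy the triangle inequality, or the two weights on each pair sum to one. Kenyon-Mathieu and Schudy~\cite{KS} gave a polynomial-time approximation scheme (PTAS).

\subsection{From full rankings to incomplete ballots.}
Voters seldom compare all pairs, and the known positive results treat one kind of incompleteness at a time. Ailon~\cite{Ail} gave a $3/2$-approximation for bucket orders, that is, rankings with ties. Mathieu and Mauras~\cite{MM} gave several simple constant-factor algorithms and a PTAS for top-lists, in which only the last bucket has ties. In the closely related setting of bipartite tournaments, feedback arc set has a $4$-approximation~\cite{vZ}.

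The partial lists of Dwork, Kumar, Naor and Sivakumar~\cite{DKNS} rank a subset of the candidates and say nothing about the rest. They look similar to top-lists, but they encode every instance of feedback arc set. The best ratio we know of for that problem is $O(\log n\log\log n)$~\cite{Sey,ENSS}.

\subsection{Ballot formats.}
This raises the question of which kinds of incomplete ballots can be aggregated well. To make it precise, call a class $\F$ of ballots a \emph{format} if it is closed under renaming and deleting candidates, and let $\Agg(\F)$ be the aggregation problem for ballots in $\F$. All the classes above are formats.

The algorithms for top-lists and bucket orders rely on the fact that a voter who compares $u$ with $v$ also compares every third candidate with $u$ or with $v$. This fails as soon as a voter may skip one candidate, or may rank two groups of candidates separately.

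\subsection{Our results.}
We answer the question for constant-factor approximation. Let $J_k$ be the ballot on $k+2$ candidates in which exactly one pair is compared.

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $\F$ be a format.
\begin{enumerate}
\item[(i)] If $J_k\notin\F$ for some $k\ge1$, then $\Agg(\F)$ has a deterministic polynomial-time $k^{O(1)}$-approximation, and its cycle-packing relaxation has gap $k^{O(1)}$.
\item[(ii)] Otherwise, $\Agg(\F)$ is equivalent to weighted feedback arc set. The relaxation has unbounded gap, and no constant-factor approximation exists unless $\mathrm P=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

Bucket orders exclude $J_1$. Partial orders of width at most $k$ exclude $J_k$, and so do bucket orders in which fewer than $k$ candidates are skipped. A profile may mix all of these. On the other side, partial lists, semiorders, interval orders and series-parallel orders contain every $J_k$.

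Part (ii) follows quickly from known hardness results. The new content is part (i), which we prove for a class of weighted digraphs. Weights are \emph{$k$-balanced} if, among any $k+2$ candidates, no pair weighs more than all the other pairs together. Both conditions of~\cite{ACN} imply that the weights are $1$-balanced.

\begin{theorem}\label{thm:algo}
On $k$-balanced weights, Algorithm \Algo{} outputs a ranking and a packing of directed cycles such that the cost of the ranking is at most $k^{O(1)}$ times the value of the packing. The algorithm does not use $k$, and it runs in polynomial time.
\end{theorem}

The algorithm first packs short cycles greedily, which is the local-ratio method~\cite{BE,DF}. It then builds the ranking from the end, each time choosing a candidate that is almost a sink. The difficulty is to show that such a candidate exists (Lemma~\ref{lem:sink}). The closest earlier statement is the theorem of Chudnovsky, Seymour and Sullivan~\cite{CSS}, refined in~\cite{FKS}: a digraph without cycles of length at most three has a feedback arc set no larger than its number of non-adjacent pairs. There the digraph is compared with a complete graph. Here it is compared with arbitrary $k$-balanced weights, which may be zero on most pairs and may span many orders of magnitude. Our proof uses random walks and the minimax theorem.

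Digraphs of bounded independence number are a standard generalization of tournaments~\cite{FS}, and Theorem~\ref{thm:algo} applies to them.

\begin{corollary}\label{cor:alpha}
In oriented graphs of independence number at most $\alpha$, minimum feedback arc set has an $\alpha^{O(1)}$-approximation. Moreover, its value is at most $\alpha^{O(1)}$ times the maximum number of arc-disjoint directed cycles.
\end{corollary}

We know of no earlier constant-factor algorithm for this problem, even for $\alpha=2$. The earlier packing bound that we know of is quadratic in the number of cycles~\cite{SS}.

Finally, the approximation schemes for full rankings, top-lists and tournaments do not extend to the whole tractable side of the dichotomy.

\begin{theorem}\label{thm:apx}
For some $\varepsilon>0$, the following problems are NP-hard to approximate within $1+\varepsilon$: aggregation of ballots that are disjoint unions of at most four chains, and minimum feedback arc set in oriented graphs of independence number at most three.
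\end{theorem}

\subsection{Finer classifications.}
Theorem~\ref{thm:dich} does not say which formats have a PTAS, and we do not address the case of bucket orders raised in~\cite{MM}. Our ratio is $O(k^{39})$, and we have made no attempt to reduce the exponent. We do not know whether a ratio independent of $k$ is possible when the running time may depend on $k$.

\section{Definitions}\label{sec:defs}
Let $V$ be a set of $n$ candidates.

\begin{definition}[Ballot, Format]
A \emph{ballot} $\pi$ is an asymmetric relation $\prec_\pi$ on $V$. We read $u\prec_\pi v$ as ``$u$ should come before $v$'', and we then say that $\pi$ \emph{compares} $u$ and $v$. A \emph{format} is a class of ballots closed under isomorphism and under restriction to subsets of the candidates.
\end{definition}

Our examples are partial orders, but transitivity is never needed.

\begin{definition}[Profile, Cost]
A \emph{profile} $p$ is a distribution over ballots on $V$, given by a list of ballots with rational probabilities. Its \emph{weights} are
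\[
w(u,v):=p(u\prec_\pi v),\qquad s(u,v):=w(u,v)+w(v,u).
\]
A \emph{ranking} $\sigma$ gives each candidate $v$ a distinct position $\sigma_v\in\{1,\dots,n\}$. Its \emph{cost} is
\[
K(\sigma):=\sum_{u,v:\ \sigma_u>\sigma_v}w(u,v),
\]
and $\OPT$ is the minimum cost. The problem $\Agg(\F)$ is to minimize $K(\sigma)$ for a profile supported on $\F$.
\end{definition}

On top-lists this is the objective of~\cite{Ail,MM}. For arbitrary nonnegative weights $w$, it is weighted feedback arc set.

\begin{definition}[Cycle packing]
A \emph{cycle packing} assigns nonnegative values to directed cycles, including cycles of length two, so that the cycles through each arc $(u,v)$ have total value at most $w(u,v)$. Its \emph{value} is the sum over all cycles.
\end{definition}

A ranking reverses an arc of every cycle, so every packing has value at most $\OPT$. The \emph{gap} of the cycle-packing relaxation is the worst ratio between $\OPT$ and the maximum value of a packing.

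As a running example, take four candidates and four equally likely ballots:
\[
\{1\prec2,\ 3\prec4\},\qquad\{2\prec3,\ 4\prec1\},\qquad\{1\prec3,\ 2\prec4\},\qquad\{3\prec1,\ 2\prec4\}.
\]
The ranking $[2,3,4,1]$ costs $1/2$. It is optimal, because the cycles $1\to3\to1$ and $1\to2\to4\to1$ can be packed with value $1/4$ each.

\begin{definition}[Balanced weights]
Let $k\ge1$. A symmetric nonnegative function $s$ on pairs is \emph{$k$-balanced} if, for every set $Q$ of $k+2$ candidates and every pair $e\subset Q$,
\[
s(e)\le\sum_{e'\subset Q,\ e'\ne e}s(e').
\]
Weights $w$ are $k$-balanced if the associated function $s$ is.
\end{definition}

This property is inherited by subsets of $V$. We use it only in the following form, where $M:=\binom{k+2}{2}$:
\begin{equation}\label{eq:bal}
\text{if $|Q|=k+2$, $e\subset Q$ and $s(e)\ge\theta>0$, then another pair $e'\subset Q$ has $s(e')>\theta/M$.}
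\end{equation}

\section{Packing and peeling}\label{sec:algo}

\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm} \Algo

\smallskip
\textbf{Input:} weights $w$ on $V$.

For each $\ell\in\{2,\dots,n\}$, compute a ranking and a packing as follows.

\smallskip
\textbf{Step 1, pack short cycles.} Set $a\gets w$. While the arcs with $a>0$ contain a directed cycle of length at most $\ell$, pack it with value equal to its smallest $a$-weight, and subtract this value from $a$ along the cycle. At the end, set $f(u,v)\gets s(u,v)-a(u,v)-a(v,u)$.

\smallskip
\textbf{Step 2, peel.} Set $S\gets V$. While $S\neq\emptyset$, choose $v\in S$ minimizing
\[
\sum_{u\in S}a(v,u)\Big/\sum_{u\in S}f(v,u),
\]
where $0/0=0$ and $x/0=\infty$ for $x>0$. Give $v$ position $|S|$ and remove it from $S$.

\smallskip
\textbf{Output} the cheapest ranking and the packing of largest value.
}}

\medskip
On the running example with $\ell=2$, Step 1 packs $1\to3\to1$, so $f(1,3)=1/2$. In Step 2, candidates $1$ and $3$ have ratio $1/2$ and the others have ratio $\infty$. If candidate $1$ is placed last, the remaining arcs are acyclic and we obtain $[2,3,4,1]$.

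The analysis rests on the following lemma, which is proved in Section~\ref{sec:sink}. All weight functions vanish on the diagonal.

\begin{lemma}[Near-sinks]\label{lem:sink}
For every $k\ge1$ there are integers $g=O(k^{10})$ and $B=O(k^{29})$ with the following property. Let $s$ be $k$-balanced on a nonempty set $V$, and let
\[
s(u,v)=a(u,v)+a(v,u)+f(u,v),
\]
where $a$ and $f$ are nonnegative and $f$ is symmetric. If the arcs with $a>0$ contain no directed cycle of length at most $g$, then some $v\in V$ satisfies
\[
\sum_u a(v,u)\le B\sum_u f(v,u).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Each iteration of Step 1 sets the $a$-weight of an arc to zero. There are thus at most $n^2$ iterations for each $\ell$, and the algorithm runs in polynomial time.

Consider the run with $\ell=\min(g,n)$. Let $\nu$ be the value of its packing, and let $\Phi$ be the sum of $f$ over unordered pairs. Then $\Phi$ is the total weight subtracted in Step 1, so $\Phi\le g\nu$.

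After Step 1, the arcs with $a>0$ contain no cycle of length at most $g$. Lemma~\ref{lem:sink} therefore applies to each set $S$ in Step 2, and the chosen candidate $v$ satisfies
\[
\sum_{u\in S}a(v,u)\le B\sum_{u\in S}f(v,u).
\]
Summed over all iterations, the left side is the $a$-weight of the reversed arcs. The right side sums to $B\Phi$, since each pair is counted once, when its first member leaves $S$. The subtracted weight adds at most $\Phi$ to the cost. Hence
\[
K(\sigma)\le(B+1)\Phi\le(B+1)g\,\nu\le(B+1)g\cdot\OPT.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
Give each arc weight one. A set of $\alpha+2$ vertices that spans exactly one arc contains an independent set of size $\alpha+1$. No such set exists, so the weights are $\alpha$-balanced. With unit weights, Step 1 packs arc-disjoint cycles with value one each. Both claims now follow from Theorem~\ref{thm:algo}.
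\end{proof}

\paragraph{Tightness.}
The factor in Theorem~\ref{thm:algo} must grow with $k$. All weights on $k+1$ candidates are $k$-balanced, and the cycle-packing relaxation has gap $\Omega(\log n)$ on general digraphs~\cite{Sey,ENSS}.

\section{Near-sinks via random walks}\label{sec:sink}

In this section we prove Lemma~\ref{lem:sink}. An \emph{arc} is a pair $(u,v)$ with $a(u,v)>0$, and we write
\[
d(v):=\sum_u a(v,u),\qquad\varphi(v):=\sum_u f(v,u).
\]
Recall that $M=\binom{k+2}2$. The other constants are
\begin{gather*}
L=5(2k+1)(4k+1),\qquad C=4(k+1)L^2,\qquad\Gamma=CM,\qquad\Lambda=\Gamma^3,\\
B=4(k+1)^2L^2\Lambda M,\qquad\delta=\frac1{2k(k+1)L},\qquad g=\frac{4(L+1)}{\delta^2}.
\end{gather*}
Throughout the section we assume, for a contradiction, that the arcs contain no cycle of length at most $g$, and that
\begin{equation}\label{eq:nosink}
d(v)>B\varphi(v)\qquad\text{for all }v\in V.
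\end{equation}

The idea is as follows. By \eqref{eq:nosink}, the $f$-weight between independent random walks is small. Balance requires some weight between the walks, so they must share a vertex or be joined by an arc. If walks run into each other wherever they start, there is a short cycle.

Since $d>0$, we can define a random walk that moves from $u$ to $v$ with probability $a(u,v)/d(u)$. Run it for $L$ steps from an arbitrary random start, obtaining $x_0,x_1,\dots,x_L$. For $1\le i\le L$, let
\[
d_i:=d(x_i),\qquad q_i:=\frac{a(x_{i-1},x_i)}{d(x_{i-1})},\qquad h_i:=\frac{d_i}{q_i}.
\]
So $q_i$ is the probability of the step that was taken. We call $h_i$ the \emph{height}; it allows us to compare steps whose weights have very different sizes. For $1\le j<L$, let $\theta_j:=a(x_j,x_{j+1})>0$. Then
\begin{equation}\label{eq:theta}
s(x_j,x_{j+1})\ \ge\ \theta_j=d_jq_{j+1}=h_jq_jq_{j+1}=\frac{d_jd_{j+1}}{h_{j+1}}.
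\end{equation}

We use one probabilistic fact. Let $\psi\ge0$ be a function on $V$ that may depend on $x_0,\dots,x_{l-1}$ and on randomness independent of the walk. Conditionally on these, each possible value of $x_l$ occurs with probability $q_l$, so
\begin{equation}\label{eq:sample}
\E\big[\psi(x_l)/q_l\big]\le\sum_{v\in V}\psi(v).
\end{equation}

We first show that the height cannot rise steeply for long.

\begin{lemma}\label{lem:climb}
With probability at least $1-\frac1{4(k+1)}$, some index $1\le j<L$ has $h_{j+1}\le\Lambda h_j$.
\end{lemma}

\begin{proof}
There is no cycle of length at most $L$. Hence $x_1,\dots,x_L$ are distinct, and $a(x_l,x_i)=0$ for $i<l$. Apply \eqref{eq:sample} to $\psi=a(x_i,\cdot)+f(x_i,\cdot)$, whose sum is at most $2d_i$ by \eqref{eq:nosink}. This gives $\E[s(x_i,x_l)/(d_iq_l)]\le2$. By Markov's inequality and a union bound, with probability at least $1-L^2/C=1-\frac1{4(k+1)}$,
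\begin{equation}\label{eq:within}
s(x_i,x_l)\le C\,d_iq_l\qquad\text{for all }1\le i<l\le L.
\end{equation}
Fix a walk satisfying \eqref{eq:within}, and suppose that $h_{j+1}>\Lambda h_j$ for all $j$.

Say that a set of $k$ indices outside $\{j,j+1\}$ \emph{isolates} $j$ if, among these indices together with $j$ and $j+1$, every pair $i<l$ other than $(j,j+1)$ satisfies $d_iq_l\le\theta_j/\Gamma$. By \eqref{eq:within}, all those pairs then have $s$-weight at most $\theta_j/M$, which contradicts \eqref{eq:bal}. So no index can be isolated. We derive a contradiction in three steps.

\medskip\noindent\emph{Step 1: two monotonicity properties.} For every $1\le j<L$:
\begin{enumerate}
\item[(A)] fewer than $k$ indices $l\ge j+2$ have $d_l\le\Gamma\min(d_j,d_{j+1})$;
\item[(B)] fewer than $k$ indices $i\le j-1$ have $q_i\le\Gamma\min(q_j,q_{j+1})$.
\end{enumerate}
Suppose that (A) fails, and take $k$ such indices. Let $l$ be one of them, and let $i<l$ be $j$, $j+1$ or another one of them. Then $d_i\le\Gamma\max(d_j,d_{j+1})$ and $h_l\ge\Lambda h_{j+1}$. By \eqref{eq:theta},
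\[
d_iq_l=\frac{d_id_l}{h_l}\le\frac{\Gamma^2d_jd_{j+1}}{\Lambda h_{j+1}}=\frac{\theta_j}\Gamma,
\]
so $j$ is isolated.

Suppose that (B) fails, and take $k$ such indices. Let $i$ be one of them, and let $l>i$ be $j$, $j+1$ or another one of them. Then $q_l\le\Gamma\max(q_j,q_{j+1})$ and $h_i\le h_j/\Lambda$. Hence
\[
d_iq_l=h_iq_iq_l\le\frac{\Gamma^2h_jq_jq_{j+1}}\Lambda=\frac{\theta_j}\Gamma,
\]
and again $j$ is isolated.

\medskip\noindent\emph{Step 2: a monotone subsequence.} Call an index $1<t<L$ \emph{low} if
\[
d_t\le\max(d_{t-1},d_{t+1})\qquad\text{and}\qquad q_t\le\max(q_{t-1},q_{t+1}).
\]
For a low index $t$, the value $d_t$ equals $\min(d_j,d_{j+1})$ for some $j\in\{t-1,t\}$, and the same holds for $q_t$. By (A) and (B), fewer than $k$ indices $l\ge t+2$ have $d_l\le\Gamma d_t$, and fewer than $k$ indices $i\le t-2$ have $q_i\le\Gamma q_t$. Call these indices the \emph{exceptions} of $t$.

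Split $\{1,\dots,L\}$ into $N=(2k+1)(4k+1)$ groups of five consecutive indices. One of the three middle indices of each group is low. To see this, let $t$ be the central index and suppose that it is not low.
\begin{itemize}
\item If $d_t>\max(d_{t-1},d_{t+1})$, then $q_{t+1}<q_t$ because the height increases, so $t+1$ is low.
\item If $q_t>\max(q_{t-1},q_{t+1})$, then $d_{t-1}<d_t$ for the same reason, so $t-1$ is low.
\end{itemize}
Select one such low index in each group. Join two groups if one contains an exception of the selected index of the other. This graph has fewer than $2kN$ edges, so by Tur\'an's theorem it has an independent set of size $N/(4k+1)=2k+1$.

Let $t(1)<\dots<t(2k+1)$ be the selected indices of these groups. Each $t(i)$ lies in the same group as its two neighbours. Therefore, for all $i<l$,
\begin{align}
\min\big(d_{t(l)-1},\,d_{t(l)}\big)&>\Gamma\,d_{t(i)},\label{eq:dup}\\
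\min\big(q_{t(i)},\,q_{t(i)+1}\big)&>\Gamma\,q_{t(l)}.\label{eq:qdown}
\end{align}

\medskip\noindent\emph{Step 3: an isolated index.} Choose $m\in\{1,\dots,2k\}$ maximizing $\kappa:=d_{t(m)}q_{t(m+1)}$. By \eqref{eq:qdown},
\begin{equation}\label{eq:kappa}
d_{t(i)}q_{t(l)}\le d_{t(i)}q_{t(i+1)}\le\kappa\qquad\text{for all }i<l.
\end{equation}

If $m>k$, let $j=t(m)$. By \eqref{eq:qdown}, $\theta_j=d_{t(m)}q_{t(m)+1}>\Gamma\kappa$. The indices $t(1),\dots,t(k)$ then isolate $j$. Indeed, the pairs that avoid $j+1$ are covered by \eqref{eq:kappa}, and for $i\le k$ we have $d_{t(i)}q_{j+1}<\theta_j/\Gamma$ by \eqref{eq:dup}.

If $m\le k$, let $j=t(m+1)-1$. By \eqref{eq:dup}, $\theta_j=d_jq_{t(m+1)}>\Gamma\kappa$. The indices $t(m+2),\dots,t(m+k+1)$ then isolate $j$. Indeed, the pairs that avoid $j$ are covered by \eqref{eq:kappa}, and for $l\ge m+2$ we have $d_jq_{t(l)}<\theta_j/\Gamma$ by \eqref{eq:qdown}.

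Both cases are impossible, which proves the lemma.
\end{proof}

Write $v\Rightarrow z$ if there is a directed walk from $v$ to $z$ with at least one and at most $L+1$ arcs.

\begin{lemma}\label{lem:meet}
For every probability distribution $\mu$ on $V$, there is a candidate $z$ with $\mu(\{v:v\Rightarrow z\})\ge\delta$.
\end{lemma}

\begin{proof}
Run $k+1$ independent walks, each started from $\mu$. A \emph{visit} is one of the positions $1,\dots,L$ of one of the walks. We identify a visit $x$ with the candidate at that position, and write $d(x)$, $q(x)$ and $h(x)$ for its parameters. Say that the walks \emph{meet} if two visits of different walks are the same candidate or are joined by an arc. We first show that the walks meet with probability at least $1/2$.

Let $x$ and $x'$ be visits of different walks. By \eqref{eq:sample} and \eqref{eq:nosink},
\[
\E\left[\frac{f(x,x')}{d(x)q(x')}\right]\le\frac1B.
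\]
There are at most $(k+1)^2L^2$ ordered pairs of visits. By Markov's inequality and the choice of $B$, with probability at least $3/4$ all such pairs satisfy $f(x,x')\le d(x)q(x')/(\Lambda M)$. As $f$ is symmetric, this means that
\begin{equation}\label{eq:across}
f(x,x')\le\frac{q(x)\,q(x')\,\min\big(h(x),h(x')\big)}{\Lambda M}.
\end{equation}
By Lemma~\ref{lem:climb}, with probability at least $3/4$ every walk $i$ has two consecutive visits $y_i,z_i$ with $h(z_i)\le\Lambda h(y_i)$. With probability at least $1/2$ both events hold. Assume that they do, and suppose that the walks do not meet.

Visits of different walks are then distinct candidates, and $s=f$ between them. Put $H_i:=h(y_i)$, so that both $y_i$ and $z_i$ have height at most $\Lambda H_i$. By \eqref{eq:across}, for $i\ne l$, $x\in\{y_i,z_i\}$ and $x'\in\{y_l,z_l\}$,
\begin{equation}\label{eq:product}
s(x,x')\le\frac1M\Big(q(x)\sqrt{H_i}\Big)\Big(q(x')\sqrt{H_l}\Big).
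\end{equation}
Let $u_i$ be whichever of $y_i,z_i$ has the smaller value of $q$, and choose $m$ maximizing $q(u_m)\sqrt{H_m}$. By \eqref{eq:theta},
\[
s(y_m,z_m)\ge\theta:=H_m\,q(y_m)\,q(z_m).
\]
Consider the set of $k+2$ candidates $Q=\{y_m,z_m\}\cup\{u_i:i\ne m\}$. Every pair in $Q$ other than $\{y_m,z_m\}$ contains some $u_i$ with $i\ne m$. In \eqref{eq:product}, that member contributes a factor at most $\min(q(y_m),q(z_m))\sqrt{H_m}$, by the choice of $m$. The other member contributes a factor at most $\max(q(y_m),q(z_m))\sqrt{H_m}$. So the pair has weight at most $\theta/M$, contradicting \eqref{eq:bal}.

Hence the walks meet with probability at least $1/2$. When they meet, the start $v$ of one walk satisfies $v\Rightarrow x$ for a visit $x$ of another walk. There are $k(k+1)L$ ways to choose the first walk and the visit, so one choice succeeds with probability at least $\delta$. For that choice, $v$ has distribution $\mu$ and is independent of $x$. Some value $z$ of $x$ therefore has the required property.
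\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sink}]
By Lemma~\ref{lem:meet} and the minimax theorem, there is a distribution $\mu'$ on $V$ such that
\[
\mu'(\{z:v\Rightarrow z\})\ge\delta\qquad\text{for every }v\in V.
\]
Draw $T=4/\delta^2$ independent samples $z_1,\dots,z_T$ from $\mu'$. The probability that some $i$ has no $l\ne i$ with $z_i\Rightarrow z_l$ is at most
\[
T(1-\delta)^{T-1}\le Te^{-3/\delta}<1,
\]
because $e^{3/\delta}\ge9/(2\delta^2)$. Fix an outcome in which every $i$ has such a successor $l$. Following successors leads to a cycle on at most $T$ indices, and hence to a closed directed walk of positive length at most $T(L+1)=g$. This walk contains a directed cycle of length at most $g$, a contradiction. So \eqref{eq:nosink} is false.

Finally, $L=O(k^2)$, $C=O(k^5)$, $\Gamma=O(k^7)$ and $\Lambda=O(k^{21})$, which gives $B=O(k^{29})$ and $g=O(k^{10})$.
\end{proof}

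\section{The dichotomy}\label{sec:dich}

For part (ii) we use two known facts. The cycle-packing relaxation of feedback arc set has gap $\Omega(\log n)$~\cite{Sey,ENSS}. Also, directed feedback vertex set is NP-hard to approximate within any constant factor~\cite{OAI}, and it reduces to feedback arc set with no loss in the ratio~\cite{ENSS}. Reference~\cite{OAI} is a recent preprint, and we use it only here. Under the Unique Games Conjecture, the same hardness for feedback arc set was proved in~\cite{GMR}.

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Suppose that $J_k\notin\F$. Let $Q$ be a set of $k+2$ candidates and let $e\subset Q$ be a pair. A ballot of $\F$ that compares $e$ also compares another pair in $Q$, since otherwise its restriction to $Q$ would be $J_k$. Averaging over the profile shows that the weights are $k$-balanced. Part (i) now follows from Theorem~\ref{thm:algo}.

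Suppose instead that $\F$ contains every $J_k$. Given a weighted digraph on $V$, create for each arc $(u,v)$ the ballot whose only comparison is $u\prec v$, with probability proportional to the weight of the arc. These ballots belong to $\F$, and the weights of the profile are proportional to those of the digraph. Conversely, every profile defines a weighted digraph with the same objective. The two problems are thus equivalent, and part (ii) follows from the facts above.
\end{proof}

\section{No PTAS for four chains}\label{sec:apx}

We reduce from vertex cover in cubic graphs. For some $\varepsilon_0>0$, it is NP-hard to estimate the size of a minimum cover of a cubic graph within a factor $1+\varepsilon_0$~\cite{AK,CC}. Let $G$ be a cubic graph with vertices $1,\dots,N$, edge set $E$, and minimum cover size $\tau$. Note that $|E|\le3\tau$.

We start with a small gadget. It has two \emph{anchors} $a_i,b_i$ for each vertex $i$, a \emph{client} $z_i$ for each vertex, and a client $z_e$ for each edge. Its \emph{requests} are
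\[
b_i\prec z_i,\quad z_i\prec a_i\quad\text{for each vertex $i$},\qquad
a_i\prec z_e,\quad z_e\prec b_i\quad\text{for each edge $e$ and each $i\in e$}.
\]
A ranking of the gadget is \emph{layered} if $a_i$ and $b_i$ both precede $a_{i+1}$ and $b_{i+1}$, for every $i<N$.

\begin{lemma}\label{lem:gadget}
The minimum number of requests violated by a layered ranking is $|E|+\tau$.
\end{lemma}

\begin{proof}
Fix a layered order of the anchors, and let $U$ be the set of vertices $i$ for which $a_i$ precedes $b_i$. Any set $U$ can arise. No request involves two clients, so each client can be placed separately.

In its best position, $z_i$ violates one request if $i\in U$, and none otherwise.

Now let $e=\{i,j\}$ with $i<j$. Since $b_i$ precedes $a_j$, client $z_e$ violates at least one of $z_e\prec b_i$ and $a_j\prec z_e$. If an endpoint of $e$ lies in $U$, placing $z_e$ between the two anchors of that endpoint violates exactly one request. Otherwise $z_e$ violates a request for each endpoint, and placing it first violates exactly two.

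The total is $|E|+|U|$ plus the number of edges not covered by $U$. Adding to $U$ an endpoint of an uncovered edge never increases this total, so its minimum is $|E|+\tau$.
\end{proof}

Ballots made of few chains must compare many pairs of clients. We make those comparisons negligible by duplicating the anchors.

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Let $m=N+|E|$ be the number of clients and $R$ the number of requests. Put $D=2(R+1)m^2$. Replace each anchor by a \emph{block} of $D$ candidates, called $A_i$ or $B_i$. Each block has a fixed internal order, which all ballots follow.

For each request, involving a client $z$ and a block $X$, create a ballot with four chains:
\begin{itemize}
\item $z$ and $X$, in the order of the request;
\item the blocks $A_i$ other than $X$, by increasing index;
\item the blocks $B_i$ other than $X$, by increasing index;
\item the other clients, in any order.
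\end{itemize}
Add one ballot with three chains: $A_1,B_2,A_3,\dots$, then $B_1,A_2,B_3,\dots$, and all the clients. The profile is uniform on these $R+1$ ballots. We multiply costs by $R+1$, so that they count reversed comparisons, and we claim that
\begin{equation}\label{eq:sandwich}
D\,(|E|+\tau)\ \le\ \OPT\ \le\ D\,\big(|E|+\tau+\tfrac12\big).
\end{equation}

For the upper bound, take an optimal layered ranking of the gadget and expand each anchor into its block. No ballot compares $A_i$ with $B_i$, so no comparison between block members is reversed. Each violated request costs $D$. Comparisons between clients cost at most $(R+1)m^2=D/2$ in total.

For the lower bound, fix any ranking and choose a representative of each block, uniformly and independently. This induces a random ranking of the gadget. Let $Y$ be the number of requests it violates, and let $Z$ be the number of pairs of anchors with consecutive indices that it puts in the wrong order. For each such pair of anchors, some ballot compares all $D^2$ pairs of their block members in the layered direction. The cost of the fixed ranking is therefore at least $\E[D^2Z+DY]$. If $Z\ge1$, then $D^2Z\ge D(|E|+\tau)$. If $Z=0$, then $Y\ge|E|+\tau$ by Lemma~\ref{lem:gadget}. This proves \eqref{eq:sandwich}.

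Let $c$ be the cost of a $(1+\varepsilon)$-approximate ranking. By \eqref{eq:sandwich} and $|E|\le3\tau$,
\[
\tau\ \le\ c/D-|E|\ \le\ (1+5\varepsilon)\tau+\tfrac12.
\]
For $\varepsilon=\varepsilon_0/6$ and large $N$, this estimates $\tau$ within $1+\varepsilon_0$. The first statement follows.

For the second statement, build an oriented graph on the same candidates. Put a transitive tournament on each block and on the set of clients. Add all arcs from $A_i\cup B_i$ to $A_j\cup B_j$ for $i<j$, and replace each request by the corresponding $D$ arcs. The sets $\bigcup_iA_i$, $\bigcup_iB_i$ and the set of clients each induce a tournament, so the independence number is at most three. The proof of \eqref{eq:sandwich} applies unchanged, and gives the same hardness.
\end{proof}

\end{document}
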